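\documentclass{amsart}

\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\title{Simple Kazhdan groups of universal complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{definitions}[theorem]{Definitions}

\newcommand{\dn}{{\downarrow}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Gfg}{\mathcal{G}}
\newcommand{\SL}{\operatorname{SL}}

\begin{document}

\begin{abstract}
Thomas and Velickovic proved that isomorphism of finitely generated groups is a universal countable Borel equivalence relation. We show that it remains universal on finitely generated simple groups and on Kazhdan groups, and even on $2$-generator groups which are both. Moreover, embeddability among these groups is a universal countable Borel quasi-order. The proof adapts Corson's method of turning the subalgebras of an algebra into subgroups of a group. It also gives a Borel, isomorphism-invariant embedding of finitely generated groups into simple Kazhdan groups.
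\end{abstract}

\maketitle

\section{Introduction}

A quasi-order $\preceq$ on a standard Borel space $X$ is \emph{countable Borel} if it is a Borel subset of $X^2$ and each set $\dn x=\{y: y\preceq x\}$ is countable. It is \emph{universal} if every countable Borel quasi-order is its preimage under some Borel map. Universal countable Borel equivalence relations are defined in the same way \cite{DJK}. Finitely generated groups supply examples of both kinds. Their isomorphism relation was shown to be nonsmooth by Champetier \cite{Ch} and universal by Thomas and Velickovic \cite{TV}. Williams \cite{Wi} proved that their embeddability relation is a universal quasi-order.

Much less has been known for simple groups and for Kazhdan groups, that is, groups with property (T). Thomas \cite{Th2} used topological full groups to show that isomorphism of finitely generated simple groups is not smooth. Thomas and Williams \cite{TW} studied both classes, and showed that isomorphism and bi-embeddability of Kazhdan groups are \emph{weakly} universal. This means that every countable Borel equivalence relation has a countable-to-one Borel homomorphism to them. The twisted Brin--Thompson groups of Belk and Zaremsky \cite{BZ} embed each finitely generated group canonically in a finitely generated simple group, which gives weak universality for simple groups too. To our knowledge, the question whether these relations are universal has remained open for both classes. We answer it.

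Let $\F$ be the free group on a countably infinite basis. A countable group with a sequence of generators is identified with a normal subgroup of $\F$, and so with a point of $2^{\F}$. The normal subgroups which contain all but finitely many basis elements form the standard Borel space $\Gfg$ of finitely generated groups.

\begin{theorem}\label{main}
Let $\preceq$ be a countable Borel quasi-order on $X$. There is a Borel map $x\mapsto G_x$ from $X$ to $\Gfg$ such that each $G_x$ is an infinite $2$-generator simple Kazhdan group and
\begin{enumerate}
\item $G_x$ embeds in $G_y$ if and only if $x\preceq y$;
\item $G_x\cong G_y$ if and only if $x\preceq y$ and $y\preceq x$.
\end{enumerate}
\end{theorem}

The simple groups form a Borel subset of $\Gfg$. So do the Kazhdan groups, since each is a quotient of a finitely presented Kazhdan group \cite{Sh2}. An equivalence relation is a quasi-order, so the theorem yields the following at once.

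\begin{corollary}\label{universal}
On the space of finitely generated simple groups, on the space of Kazhdan groups, and on their intersection,
\begin{enumerate}
\item isomorphism is a universal countable Borel equivalence relation;
\item bi-embeddability is a universal countable Borel equivalence relation;
\item embeddability is a universal countable Borel quasi-order.
\end{enumerate}
\end{corollary}

The usual small cancellation embeddings into simple Kazhdan groups depend on a generating set, so isomorphic inputs need not have isomorphic outputs. We avoid this with the idea behind Corson's construction of J\'onsson groups \cite{Co}, which has since been used in \cite{CS} and \cite{FF}. Corson attaches a group to each point of an algebra. By a theorem of Obraztsov \cite{Ob}, he places all these groups in one large group, in which generation of subgroups follows generation of subalgebras.

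We do this for an algebra on $X$ in which $x$ generates $\dn x$. The subgroup attached to $\dn x$ is finitely generated because the subalgebra is, and it does not depend on which generator of the subalgebra we pick. Obraztsov's theorem asserts neither Borel dependence nor property (T), so most of our work goes into a substitute for it. The substitute has a second application.

\begin{corollary}\label{invariant}
There is a Borel map $H\mapsto \widehat H$ from $\Gfg$ to the $2$-generator simple Kazhdan groups such that $H$ embeds in $\widehat H$, and $\widehat{H}_0\cong\widehat{H}_1$ whenever $H_0$ and $H_1$ are isomorphic, or merely bi-embeddable.
\end{corollary}

Finite generation of $H$ cannot be dropped here. By a theorem of Thomas \cite{Th1}, no Borel isomorphism-invariant map assigns a finitely generated overgroup to every countable group.

\section{The proof}

The algebra comes from the Lusin--Novikov theorem \cite[Theorem 18.10]{Ke}, in the following form.

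\begin{lemma}\label{LN}
If $\preceq$ is a countable Borel quasi-order on $X$, then there are Borel maps $f_m:X\to X$, for $m<\omega$, such that $f_0$ is the identity and $\dn x=\{f_m(x):m<\omega\}$ for all $x$.
\end{lemma}

The subalgebras of $(X,\{f_m\}_{m<\omega})$ are the downward closed sets. To turn them into subgroups we shall impose relators at all points of $X$ simultaneously. This calls for a small cancellation theorem with infinitely many relators and uniform constants. Ours, Proposition \ref{quotient}, is modelled on that of Osin \cite{Os2}. The notion of control below is a variant of his estimate for isolated components \cite{Os1}, and our diagrams are close to the pictures on surfaces of \cite{DH}. No results from these three papers are needed.

\begin{definitions}
A \emph{system} is a group $G$ together with
\begin{itemize}
\item a family $\{A_i\}_{i\in I}$ of subgroups, called \emph{factors};
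\item a \emph{length} $|\cdot|:A_i\to\{0,1,2,\dots\}$ on each factor, with $|1|=0$, $|a^{-1}|=|a|$ and $|ab|\le|a|+|b|$;
\item a \emph{weight} $\|\cdot\|:G\to\{1,2,\dots\}$, with $\|g^{-1}\|=\|g\|$.
\end{itemize}
It is \emph{malnormal} if $1\ne a\in A_i$ and $gag^{-1}\in A_j$ imply that $i=j$ and $g\in A_i$.

A free product of groups with lengths is a system, where $\|g\|$ is $1$ plus the sum of the lengths of the syllables in the normal form of $g$. A quotient of a system in which every factor embeds is a system, where the weight of an element is the least weight of a preimage.
\end{definitions}

\begin{definitions}
Surfaces and subsurfaces are compact, connected and oriented. A \emph{$G$-labelling} of a space assigns to each path $\gamma$ a label $\rho(\gamma)\in G$, which is invariant under homotopy relative to the endpoints and multiplicative under concatenation. To \emph{relabel} at a set $Z$ is to replace $\rho(\gamma)$ by $\varphi(\gamma(0))^{-1}\rho(\gamma)\varphi(\gamma(1))$, where $\varphi$ is any $G$-valued function equal to $1$ off $Z$. No continuity is required.

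A \emph{marked surface} over a system $G$ is a $G$-labelled surface $\Sigma$ with the following structure on its boundary. Each boundary circle is either a \emph{rim}, or is divided into arcs which are alternately \emph{corners} and \emph{sides}. Each rim and each corner has a \emph{type} $i\in I$, and all paths inside it have labels in $A_i$. The length of a corner and the weight of a side are those of their labels. We write $S(\Sigma)$ for the total weight of the sides, and $\partial_i\Sigma$ for the union of the rims and corners of type $i$.

We call $\Sigma$ \emph{taut} if, for every $i$, each properly embedded arc with both ends in $\partial_i\Sigma$ and with label in $A_i$ cuts off a disc whose remaining boundary lies in $\partial_i\Sigma$. For $\lambda\ge1$, the system is \emph{$\lambda$-controlled} if, in each taut marked surface $\Sigma$ having a corner, the total length of the corners is at most
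\[
\lambda\bigl(S(\Sigma)+1-\chi(\Sigma)\bigr).
\]
\end{definitions}

\begin{lemma}\label{corner}
Let $\alpha$ be a corner of type $i$ of a taut surface $\Sigma$. Let $V$ be a subsurface with $\alpha\subseteq\partial V$, such that every path in $V$ with both ends in $\partial_i\Sigma$ has label in $A_i$. Then $V$ contains no other corner of type $i$, and the component of $\partial V$ containing $\alpha$ is null-homotopic in $\Sigma$.
\end{lemma}

\begin{proof}
An arc in $V$ from $\alpha$ to another corner of type $i$ would contradict tautness. For the second claim, delete a short subarc of $\alpha$ from the component in question, and push the rest into the interior of $V$ with its ends fixed. The resulting arc has label in $A_i$, so together with the deleted subarc it bounds a disc.
\end{proof}

\begin{lemma}\label{free}
A free product $G=*_{i\in I}A_i$ is malnormal and $1$-controlled.
\end{lemma}

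\begin{proof}
Malnormality follows from normal forms. Take a classifying space $Y_i$ for each $A_i$, and join its base point by an edge to a common central vertex. The labelling of a taut surface $\Sigma$ is induced by a map to this space which sends $\partial_i\Sigma$ into $Y_i$ and sends each side along the normal form of its label. Make the map transverse to the midpoints of the joining edges.

Let $\alpha$ be a corner of type $i$. Let $V$ be the component containing $\alpha$ of the preimage of $Y_i$ with its half-edge. By Lemma \ref{corner}, $V$ contains no other corner, and the component of $\partial V$ through $\alpha$ has trivial label. This component is made up of $\alpha$, of syllables of sides, and of arcs with trivial label. So the length of $\alpha$ is at most the total length of these syllables. Different corners give disjoint subsurfaces $V$, and hence use different syllables.
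\end{proof}

\begin{lemma}\label{cut}
Let $\Sigma$ be a marked surface having a corner. After relabelling at interior points, there are finitely many disjoint subsurfaces, called \emph{regions}, each with a type, such that
\begin{enumerate}[(a)]
\item each region meets $\partial\Sigma$, and the union of those of type $i$ meets $\partial\Sigma$ in $\partial_i\Sigma$;
\item all paths in a region of type $i$ have labels in $A_i$;
\item no face is a disc bounded by a rim;
\item every face is taut.
\end{enumerate}
Here a \emph{face} is the closure of a component of the complement of the regions. Its sides are sides of $\Sigma$, and its corners and rims are the arcs and circles along which it meets the regions.
\end{lemma}

\begin{proof}
Thin collars of the corners and rims satisfy (a)--(c) after relabelling. Under (c), the sum $\sum_F\chi(F)$ over the faces is at most the number of sides. Among all choices satisfying (a)--(c), take one which maximizes this sum and, subject to that, has the fewest faces.

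Suppose that an arc $\gamma$, with ends in $\partial_iF$ and label in $A_i$, shows that a face $F$ is not taut. Add a thin strip along $\gamma$ to the regions of type $i$. As the label of $\gamma$ is in $A_i$, we can restore (b) by relabelling at the added points. The sum $\sum_F\chi(F)$ increases by one, so (c) must now fail. If $\gamma$ separates $F$, then it cuts off a disc whose remaining boundary lies in $\partial_iF$, contrary to its choice. Otherwise $F$ is an annulus bounded by two rims, and after relabelling we can add the remaining disc to the regions as well. This restores (c) and the original value of the sum, with one face fewer, a contradiction.
\end{proof}

\begin{definition}
A tuple $(t_1,\dots,t_{18})$ in a group with a length is \emph{$R$-separated} if $|t_j|>R$ for all $j$, and an equation
\[
t_j^{\epsilon}\,a\,t_{j'}^{\epsilon'}\,b=1,\qquad \epsilon,\epsilon'\in\{1,-1\},\quad |a|,|b|\le R,
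\]
can hold only when $j=j'$ and $\epsilon=-\epsilon'$.
\end{definition}

\begin{proposition}\label{quotient}
Let $G$ be a malnormal $\lambda$-controlled system, let $J\subseteq I$, and let $M,T\ge1$. For each $i\in J$ let
\[
r_i=t_{i,1}g_{i,1}t_{i,2}g_{i,2}\cdots t_{i,18}g_{i,18},
\]
where $(t_{i,1},\dots,t_{i,18})$ is a $36\lambda M$-separated tuple in $A_i$ with $|t_{i,j}|\le T$, and $g_{i,j}\in G\setminus A_i$ with $\|g_{i,j}\|\le M$. Let $\overline G$ be the quotient of $G$ by the normal closure of $\{r_i\}_{i\in J}$. Then
\begin{enumerate}
\item every factor embeds in $\overline G$, and the system $\overline G$ is malnormal;
\item every commuting pair in $\overline G$ is the image of a commuting pair in $G$;
\item if $i\in I$, $g\in G\setminus A_i$ and $\|g\|\le M$, then the image of $g$ in $\overline G$ is not in $A_i$;
\item $\overline G$ is $(78\lambda M+36T)$-controlled.
\end{enumerate}
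\end{proposition}

\begin{proof}
Let $\Sigma$ be a $\overline G$-labelled surface. Suppose that the labelling of $\partial\Sigma$ has been lifted to $G$, and that $\partial\Sigma$ has been divided into rims, corners and sides as for a marked surface over $G$. A \emph{diagram} on $\Sigma$ consists of finitely many disjoint discs in the interior, called \emph{cells}, and a $G$-labelling of the complement $\Sigma^\circ$ of their interiors. We require that
\begin{itemize}
\item the labelling extends the given lift on $\partial\Sigma$;
\item it induces the given $\overline G$-labelling, up to relabelling at interior points of $\Sigma$;
\item the boundary of each cell, read in one of the two directions, spells some $r_i$, with corners of type $i$ labelled by the $t_{i,j}$ and sides labelled by the $g_{i,j}$.
\end{itemize}
Thus $\Sigma^\circ$ is a marked surface over $G$.

Diagrams exist. Indeed, choose a graph in $\Sigma$ which contains $\partial\Sigma$ and whose complement is an open disc, and lift the labels of its interior edges to $G$. The boundary label of the disc is a product of conjugates of elements $r_i^{\pm1}$, and we insert one cell for each term.

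Fix a diagram with the least number $E$ of cells. It has the following property.
\begin{enumerate}
\item[$(*)$] If two cells spell the same $r_i$ with opposite orientations, then no properly embedded arc of $\Sigma^\circ$ with label $1$ joins corresponding endpoints of their corners.
\end{enumerate}
Otherwise a neighbourhood of the arc and the two cells would be a disc whose boundary has trivial label in $G$. We could extend the labelling across that disc and dispense with both cells.

Suppose that $E\ge1$, and apply Lemma \ref{cut} to $\Sigma^\circ$. Let $m$ be the number of sides of $\Sigma$, which is also its number of corners. Put $S=S(\Sigma)$, so that $S\ge m$, and put $\nu=\sum_F\max(0,-\chi(F))$. We shall prove that
\begin{equation}\label{area}
E+\frac{\nu}{2}\le m-\chi(\Sigma)+\frac{S}{18M}.
\end{equation}

Altogether the faces have $18E+m$ sides and as many corners. Let $W$ be the total length of these face corners. Applying control to each face which has a corner gives
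\begin{equation}\label{length}
W\le\lambda\bigl((18ME+S)+(18E+m)+\nu\bigr)\le\lambda(36ME+2S+\nu).
\end{equation}
Call a face corner \emph{large} if its length exceeds $36\lambda M$. By \eqref{length}, the number $\Lambda$ of large face corners satisfies
\begin{equation}\label{large}
\Lambda\le E+\frac{S}{18M}+\frac{\nu}{2}.
\end{equation}

Give a face corner the angle $0$ if its face is a disc with at most two sides, and the angle $1/6$ otherwise. Let $\theta(F)$ and $\theta(V)$ be the sums of the angles on a face $F$ and on a region $V$. Let $\ell(F)$ be the number of sides of $F$. Regions and faces are glued along circles and along $18E+m$ arcs, so
\begin{align}
\chi(\Sigma)&=E+\sum_V\chi(V)+\sum_F\chi(F)-(18E+m)\notag\\
&=-8E-\frac m2+\sum_V\bigl(\chi(V)-\theta(V)\bigr)+\sum_F\Bigl(\chi(F)-\frac{\ell(F)}2+\theta(F)\Bigr).\label{euler}
\end{align}

Consider the sum over faces in \eqref{euler}. A disc with at least two sides contributes at most $0$. A face which is not a disc contributes at most $\chi(F)\le0$. A disc with one side contributes $1/2$, and its side belongs to $\Sigma$, because $g_{i,j}\notin A_i$. So this sum is at most $m/2-\nu$.

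Next let $V$ be a region of type $i$, containing $e(V)$ corners of cells. Suppose that $V$ contains no corner of $\Sigma$ and no large face corner. We claim that
\[
\chi(V)-\theta(V)\le e(V)/3.
\]
This is clear unless $V$ is a disc and $e(V)\le2$. A disc region contains no rim, since it would then be all of $\Sigma^\circ$. So $\partial V$ alternates between $e(V)\ge1$ cell corners and as many face corners, and its label is trivial. By separation, $e(V)=2$ and this label has the form $t_{i,j}\,a\,t_{i,j}^{-1}\,b$. Hence the two cell corners are the $j$th corners of two different cells, which spell $r_i$ with opposite orientations.

Each of the two face corners on $V$ therefore joins corresponding ends of corresponding sides of these cells. If its face were a disc with two sides, then its label would be conjugated into $A_i$ by some $g_{i,j'}^{\pm1}\notin A_i$. By malnormality the label would be $1$, contradicting $(*)$. So both angles are $1/6$, and $\chi(V)-\theta(V)=2/3$. This proves the claim.

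There are at most $m+\Lambda$ other regions, and each contributes at most $1$. Thus the sum over regions in \eqref{euler} is at most $6E+m+\Lambda$. We obtain $2E+\nu\le m-\chi(\Sigma)+\Lambda$, and \eqref{area} follows from \eqref{large}.

In particular $E=0$ in each of three cases: $\Sigma$ is an annulus with two rims, $\Sigma$ is a torus, or $\Sigma$ is a disc with a single side, of weight at most $M$. These cases give (1), (2) and (3), as follows.

For (1), suppose that $a\in A_i$ and $b\in A_j$ satisfy $\bar g a\bar g^{-1}=b$ in $\overline G$. Use an annulus with rims labelled $a$ and $b$, joined by an arc labelled $\bar g$. Since $E=0$, some preimage $g$ of $\bar g$ satisfies $gag^{-1}=b$ in $G$. Taking $b=1$ shows that the factors embed, and the general case shows that malnormality is inherited. For (2), a commuting pair defines a labelling of the torus. Since $E=0$, a conjugate of the pair lifts to a commuting pair, and hence so does the pair itself. For (3), suppose that $g$ and $a\in A_i$ have the same image. Use a disc with one corner labelled $a$ and one side labelled $g^{-1}$. Then $E=0$ gives $g=a$.

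For (4), let $\Sigma$ be a taut marked surface over $\overline G$ having a corner. Lift its corners and rims to the factors, and lift its sides to elements of least weight. If $E=0$, then $\Sigma$ is also taut over $G$, and we use the control of $G$. Otherwise put $U=S+1-\chi(\Sigma)$. By \eqref{area} we have $E\le2U$ and $\nu\le4U$, so $W\le78\lambda MU$ by \eqref{length}.

Let $\alpha$ be a corner of $\Sigma$ and let $V$ be its region. By Lemma \ref{corner}, $V$ contains no other corner of $\Sigma$, and the component of $\partial V$ through $\alpha$ has trivial label in $\overline G$. This label lies in a factor, so it is trivial in $G$ by (1). The length of $\alpha$ is therefore at most the total length of the face corners and cell corners on $V$. Summing over $\alpha$ gives at most $W+18TE\le(78\lambda M+36T)U$.
\end{proof}

From now on $K$ is the kernel of $\SL_3(\Z)\to\SL_3(\Z/3\Z)$. It is finitely generated and torsion-free, and it has property (T) \cite[Section 1.7]{BHV}. It is residually a finite $3$-group, so squaring is injective on $K$. Fix a word length on $K$ and an element $z\ne1$. On any product $K\times B$ we use the length of the first coordinate. A tuple which is $R$-separated in $K$ is then $R$-separated in $K\times B$.

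\begin{lemma}\label{exponents}
For every $R$ there are integers $n_1,\dots,n_{18}$ with sum $0$ such that $(z^{n_1},\dots,z^{n_{18}})$ is $R$-separated.
\end{lemma}

\begin{proof}
Let $P$ be the ball of radius $R$ in $K$. Call an integer $n$ \emph{bad} if $z^n\in P$, or if $z^{\epsilon n}az^{\epsilon n}b=1$ for some $a,b\in P$ and $\epsilon=\pm1$. The last equation says that $(z^{\epsilon n}a)^2=b^{-1}a$, so only finitely many integers are bad. Call $n$ and $n'$ \emph{close} if $z^{\pm n}az^{\pm n'}b=1$ for some $a,b\in P$ and some choice of signs. Each integer is close to at most $4|P|^2$ integers.

Choose $n_1,\dots,n_{17}$ in $\{1,\dots,Q\}$, and let $n_{18}$ be minus their sum. Prescribing one of the eighteen values leaves at most $Q^{16}$ choices, and prescribing two leaves at most $Q^{15}$. So only $O(Q^{16})$ of the $Q^{17}$ choices have a bad entry, or close entries in two different positions. For large $Q$ some choice has neither.
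\end{proof}

We can now prove the embedding theorem. Relators with a bounded number of terms were used by Muranov \cite{Mu} to obtain boundedly simple and boundedly generated groups. Deriving property (T) from bounded generation is an idea of Shalom \cite{Sh1}.

\begin{proposition}\label{embedding}
Let $(X,\{f_m\}_{m<\omega})$ be as in Lemma \ref{LN}. For $y\in X$ let $B_y$ be a quotient of $\F$ whose kernel is a Borel function of $y$. Put $A_y=K\times B_y$ and $z_y=(z,1)\in A_y$. There is a group containing all the $A_y$ and an element $s$ of infinite order, whose subgroups $G(D)=\langle s,A_y:y\in D\rangle$, for subalgebras $D$, have the following properties.
\begin{enumerate}
\item $G(D)$ is malnormal with respect to the factors $\langle s\rangle$ and $A_y$, $y\in D$.
\item Every noncyclic abelian $2$-generator subgroup of $G(D)$ is conjugate in $G(D)$ into some $A_y$ with $y\in D$.
\item For each $x\in X$, the group $G(\dn x)$ is generated by $z_x$ and $s$, is simple, and has property (T).
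\item With these two generators, $G(\dn x)\in\Gfg$ is a Borel function of $x$.
\end{enumerate}
\end{proposition}

\begin{proof}
We construct a group $G(D)$ for each subalgebra $D$ separately, and then show that all of them embed naturally in $G(X)$.

Let $G_0(D)$ be the free product of $\langle s\rangle\cong\Z$ and the groups $A_y$ with $y\in D$. Let $L$ be the free product of $\langle s\rangle$ and copies $L_m$ of $K\times\F$, for $m<\omega$. In both cases $\langle s\rangle$ has the zero length. For $y\in D$ let $e_y:L\to G_0(D)$ fix $s$ and map each $L_m$ onto $A_{f_m(y)}$ by the given quotient map. The image of $e_y$ is $G_0(\dn y)$, and $\|e_y(w)\|\le\|w\|$ for all $w\in L$.

The following choices do not depend on $D$. Enumerate $L\times L$ as $\{(g_k,h_k)\}_{k<\omega}$, and let $M_k$ be the largest of the weights $\|g_l\|$, $\|h_l\|$ with $l\le k$. Put $\lambda_0=1$. Given $\lambda_k$, take integers $n_{k,1},\dots,n_{k,18}$ from Lemma \ref{exponents} for $R=36\lambda_kM_k$, and put
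\[
T_k=\max_j|z^{n_{k,j}}|,\qquad \lambda_{k+1}=78\lambda_kM_k+36T_k.
\]
For $y\in X$ define
\[
r_{k,y}=z_y^{n_{k,1}}e_y(g_k)\,z_y^{n_{k,2}}e_y(g_k)\cdots z_y^{n_{k,17}}e_y(g_k)\,z_y^{n_{k,18}}e_y(h_k).
\]

Suppose that the quotient $G_k(D)$ of $G_0(D)$ has been defined. Call $y\in D$ \emph{active at stage $k$} if neither $e_y(g_k)$ nor $e_y(h_k)$ lies in $A_y$ in the group $G_k(D)$. Obtain $G_{k+1}(D)$ by imposing $r_{k,y}=1$ for all active $y$. Let $G(D)$ be the direct limit of these groups.

By Lemma \ref{free}, Proposition \ref{quotient} and induction, the factors embed in each $G_k(D)$, and $G_k(D)$ is malnormal and $\lambda_k$-controlled. Any equation which holds in $G(D)$ holds at a finite stage. So the factors embed in $G(D)$, and (1) holds. Likewise a commuting pair in $G(D)$ comes from a commuting pair in some $G_k(D)$, and so from one in $G_0(D)$ by Proposition \ref{quotient}(2). An abelian subgroup of a free product is cyclic or conjugate into a factor. This gives (2). Also, Proposition \ref{quotient}(3) and the choice of the $M_k$ show that
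\begin{enumerate}
\item[$(\dagger)$] if $y$ is active at stage $l$, then $e_y(g_l)$ and $e_y(h_l)$ lie outside $A_y$ in $G_k(D)$ for every $k\ge l$.
\end{enumerate}

Let $C\subseteq D$ be subalgebras. We prove by induction on $k$ that the natural map $G_k(C)\to G_k(D)$ is well defined and injective. Assume this for all $l<k$. Then a point of $C$ is active at a stage $l<k$ for $C$ exactly when it is active at that stage for $D$. Hence $G_k(D)$ is obtained from the free product $H_0$ of $G_k(C)$ and the groups $A_y$, $y\in D\setminus C$, by imposing those $r_{l,y}$ for which $l<k$ and $y\in D\setminus C$ is active at stage $l$ for $D$. Impose these one stage at a time, obtaining
\[
H_0\to H_1\to\dots\to H_k=G_k(D).
\]
Regard $G_k(C)$ as a single factor of $H_0$, with the zero length. Then $H_0$ is malnormal and $1$-controlled, and $\|e_y(w)\|\le\|w\|$ still holds in $H_0$. If $y\in D\setminus C$ is active at stage $l$, then $e_y(g_l)$ and $e_y(h_l)$ lie outside $A_y$ in $H_l$, since by $(\dagger)$ they do so in its quotient $H_k$. Thus Proposition \ref{quotient} applies successively to each map $H_l\to H_{l+1}$, with the constants $\lambda_l,M_l,T_l$. So the factor $G_k(C)$ embeds in $H_k$, which completes the induction. Passing to the limit, we may identify $G(D)$ with the subgroup $\langle s,A_y:y\in D\rangle$ of $G(X)$.

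For (3), write $G=G(\dn x)$ and let $g,h\in G\setminus A_x$. Since $e_x$ maps $L$ onto $G$, there is a $k$ with $e_x(g_k)=g$ and $e_x(h_k)=h^{-1}$ in $G$. Then $x$ is active at stage $k$, and so
\[
h=z_x^{n_{k,1}}g\,z_x^{n_{k,2}}g\cdots z_x^{n_{k,17}}g\,z_x^{n_{k,18}}.
\]
The exponents have sum $0$, so $h$ is a product of $17$ conjugates of $g$ by powers of $z_x$. By (1) we have $s\notin A_x$, so each $a\in A_x$ is a product $(as^{-1})s$ of two elements outside $A_x$. Therefore every element of $G$ is a product of at most $34$ conjugates of $g$ by powers of $z_x$.

Taking $g=s$ shows that $G=\langle z_x,s\rangle$. Every nontrivial element of $G$ has a conjugate outside $A_x$, by (1), and so $G$ is simple. Now let $G$ act by affine isometries on a real Hilbert space. The subgroup $K\le A_x$ fixes a point $v$. All conjugates of $s$ by powers of $z_x$ move $v$ by the same distance $d$, so the orbit $Gv$ lies within distance $34d$ of $v$. An action with a bounded orbit has a fixed point. Hence $G$ has property (T), by the Delorme--Guichardet theorem \cite[Theorem 2.12.4]{BHV}.

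For (4), let $N_k(x)$ be the kernel of the map $L\to G_k(\dn x)$ induced by $e_x$. We show that $x\mapsto N_k(x)\in2^L$ is Borel. Taking normal closures is a Borel operation on $2^L$. The group $N_0(x)$ is normally generated by the kernels of the maps $L_m\to A_{f_m(x)}$, together with the relators which identify $L_m$ with $L_{m'}$ when $f_m(x)=f_{m'}(x)$. So $N_0$ is Borel.

Let $\sigma_{x,m}$ be the endomorphism of $L$ which fixes $s$ and carries each $L_l$ identically to $L_{l'}$, where $l'$ is least with $f_{l'}(x)=f_l(f_m(x))$. For each $w\in L$, the element $\sigma_{x,m}(w)$ is a Borel function of $x$, and $e_{f_m(x)}=e_x\circ\sigma_{x,m}$. The point $f_m(x)$ is active at stage $k$ exactly when
\[
\sigma_{x,m}(g_k)\notin L_mN_k(x)\quad\text{and}\quad\sigma_{x,m}(h_k)\notin L_mN_k(x).
\]
Its relator is the image under $e_x$ of a fixed word in these two elements and the copy of $z$ in $L_m$. Thus if $N_k$ is Borel, so is $N_{k+1}$. Finally, a word in $z_x$ and $s$ is trivial in $G(\dn x)$ exactly when the same word in $z\in L_0$ and $s$ lies in $\bigcup_kN_k(x)$.
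\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $X$ is a Borel subset of $2^\omega$. List the primes as $p_0,p_1,\dots$, and for $y\in X$ put
\[
\Pi_y=\{p_{2m+y(m)}:m<\omega\},\qquad B_y=\bigoplus_{p\in\Pi_y}\Z/p\Z.
\]
Note that $\Pi_y\subseteq\Pi_{y'}$ only if $y=y'$. Apply Lemma \ref{LN} and Proposition \ref{embedding}, and let $G_x=G(\dn x)$. The map $x\mapsto G_x$ is Borel, and its values are infinite $2$-generator simple Kazhdan groups.

If $x\preceq y$, then $\dn x\subseteq\dn y$, and so $G_x\le G_y$. If also $y\preceq x$, then $\dn x=\dn y$, so $G_x$ and $G_y$ are the same group, possibly with different generating pairs.

Conversely, suppose that $G_x$ embeds in $G_y$, and let $\psi:A_x\to G_y$ be the restriction of an embedding. Choose $1\ne b\in B_x$. The group $\langle z_x,b\rangle$ is abelian and not cyclic. By Proposition \ref{embedding}(2), after a conjugation $\psi$ maps it into $A_u$ for some $u\preceq y$. Since $b$ is central in $A_x$, all of $\psi(A_x)$ centralizes the nontrivial element $\psi(b)\in A_u$. Malnormality gives $\psi(A_x)\le A_u$. As $K$ is torsion-free, the primes which occur as orders of elements of $A_u$ are those in $\Pi_u$. Hence $\Pi_x\subseteq\Pi_u$, and $x=u\preceq y$. This proves (1), and the remaining direction of (2) follows from (1).
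\end{proof}

\begin{proof}[Proof of Corollary \ref{invariant}]
Take $X=\Gfg$ and let $\preceq$ be embeddability. This is a countable Borel quasi-order, since the predecessors of $H$ are the groups generated by the finite tuples of $H$. Apply Proposition \ref{embedding} with $B_H=H$, and put $\widehat H=G(\dn H)$. Then $H\le A_H\le\widehat H$, and bi-embeddable groups determine the same subalgebra $\dn H$.
\end{proof}

\end{document}
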